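\documentclass[reqno,10pt]{amsart}
\allowdisplaybreaks
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[left=25mm,right=25mm,top=30mm,bottom=30mm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\bw}{{\boldsymbol{\omega}}}
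\newcommand{\bd}{{\boldsymbol{\delta}}}
\newcommand{\bl}{{\boldsymbol{\lambda}}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\im}{im}

\title{Components and degrees of Kalman varieties of tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Kalman variety of a subvariety $Z$ of a product of projective spaces parametrizes the partially symmetric tensors with a singular vector $k$-tuple on $Z$. Shahidi, Sodomaco and Ventura found its codimension and degree when $Z$ is a product of non-isotropic varieties. We remove both hypotheses: for every irreducible $Z$ and every format, we determine all irreducible components, with their codimensions and degrees. For non-isotropic $Z$ we give a necessary and sufficient condition for irreducibility, which products always satisfy. We also compute the degree of the variety of tensors with a symmetric singular vector $k$-tuple. The last two results answer questions of the same authors.
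\end{abstract}

\maketitle

\section{Introduction}

A partially symmetric tensor in $S^{\bw}V=S^{\omega_1}V_1\otimes\cdots\otimes S^{\omega_k}V_k$ has singular vector $k$-tuples, just as a matrix has singular vector pairs. They are points of $\PP=\prod_{i=1}^k\PP(V_i)$, and they depend on the choice of a smooth \emph{isotropic quadric} $Q_i\subset\PP(V_i)$ in each factor; see \S\ref{sec:prelim}. We work over $\mathbb{C}$, with $n_i=\dim V_i\ge2$ and $\omega_i\ge1$. The subject of this paper is the \emph{generalized Kalman variety} of a subvariety $Z\subset\PP$,
\[
\kappa(Z)\coloneqq\{T\in\PP(S^{\bw}V)\mid\text{$T$ has a singular vector $k$-tuple in $Z$}\}\,.
\]

Ottaviani and Sturmfels \cite{OSt} introduced Kalman varieties for square matrices and linear subspaces, and Ottaviani and Shahidi \cite{OSh} carried them over to tensors. The result we build on is due to Shahidi, Sodomaco and Ventura. Let $t_i$ be the hyperplane class of $\PP(V_i)$, put $\ell=\sum_i\omega_it_i$ and $\widehat{t_i}=\ell-t_i$, and for $J\subset[k]=\{1,\ldots,k\}$ define
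\begin{equation}\label{eq:Phi}
\Phi\coloneqq\prod_{i=1}^k\frac{(1+\widehat{t_i})^{n_i}}{1+\widehat{t_i}-t_i}\,,\qquad
\Phi_J\coloneqq\frac{\prod_{i=1}^k(1+\widehat{t_i})^{n_i}}{(1+\ell)^{k-1}\prod_{i\in J}(1+\widehat{t_i}-t_i)}\,.
\end{equation}
Suppose that $Z=\prod_iZ_i\ne\PP$, where $Z_i\not\subset Q_i$ is irreducible of codimension $\delta_i$. Then \cite[Theorem 1]{SSV} says that $\kappa(Z)$ is connected, of codimension $\sum_i\delta_i$ and of degree
\[
\int_Z\Phi=d(\nn,\bd,\bw)\prod_{i=1}^k\deg(Z_i)\,,
\]
where $d(\nn,\bd,\bw)$ is the coefficient of $\prod_it_i^{n_i-\delta_i-1}$ in $\Phi$. Whether $\kappa(Z)$ is irreducible is left open in \cite[Remark 20]{SSV}. The isotropic product $\prod_iQ_i$ is treated in \cite[Theorem 25]{SSV}. For the diagonal, which is not a product, the degree is asked for in \cite[Question 43]{SSV}.

Later, Salizzoni, Sodomaco and Weigert \cite{SSW} obtained irreducibility, codimension and degree for square matrices with an eigenvector on an irreducible variety. Kalman varieties are also related to the data loci of Horobe\c{t} and Rodriguez \cite{HR}. In that framework, Di Rocco, Gustafsson and Sodomaco \cite{DGS} compute the degree of a data locus, multiplied by a conditional Euclidean distance (ED) degree, from relative characteristic classes. They also discuss Segre products, and conditions for the conditional ED degree to be one. Their polar class formula assumes that a relative conormal variety avoids the diagonal. In our setting this fails as soon as a point of $Z$ has two isotropic entries.

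Our first result describes $\kappa(Z)$ for every irreducible $Z$. Let $\PP_J=\{x\in\PP\mid x_i\in Q_i\ \forall\,i\in J\}$. The \emph{type} $J(Y)$ of an irreducible variety $Y\subset\PP$ is the largest $J$ with $Y\subset\PP_J$, and $Y$ is \emph{isotropic} if $J(Y)\ne\emptyset$. The \emph{Kalman stratum} $\kappa^\circ(Y)$ is the closure of the set of tensors with a singular vector $k$-tuple of type $J(Y)$ in $Y$. For non-isotropic $Y$ it is the normalized Kalman variety $\kappa^{nor}(Y)$ of \cite{SSV}. Set
\begin{equation}\label{eq:egamma}
e(Y)\coloneqq\codim Y-\max\{0,|J(Y)|-1\}\,,\qquad
\gamma(Y)\coloneqq
\begin{dcases}
\int_Y\Phi_{J(Y)}&\text{if }J(Y)\ne\emptyset,\\
\int_{\Gamma_Y}\frac{\Phi_\emptyset}{1+\ell-\xi}&\text{if }J(Y)=\emptyset.
\end{dcases}
\end{equation}
Here $\Gamma_Y$ is the closure of the rational section $[1/q_1:\cdots:1/q_k]$ of the bundle of lines $\PP(\bigoplus_i\cO_Y(-2t_i))$, where $q_i$ is the equation of $Q_i$, and $\xi$ is the first Chern class of the dual of the tautological line bundle.

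\begin{Theorem}\label{thm:main}
Let $Z\subsetneq\PP$ be any irreducible subvariety.
\begin{enumerate}
\item[$(i)$] The variety $\kappa(Z)$ is connected, and
\[
\codim\kappa(Z)=\min_{J\,:\,Z\cap\PP_J\ne\emptyset}\big(\codim(Z\cap\PP_J)-\max\{0,|J|-1\}\big)\,.
\]
\item[$(ii)$] Its irreducible components are the varieties $\kappa^\circ(Y)$, where $Y$ is a visible stratum of $Z$ (Definition \ref{def:visible}). Such a component has codimension $e(Y)$ and degree $\gamma(Y)/\mu(Y)$, where $\mu(Y)=1$ outside the two families of Definition \ref{def:mu}.
\item[$(iii)$] The degrees of all the components add up to at most $\int_Z\Phi$.
\item[$(iv)$] If $Z$ is not isotropic, the following are equivalent:
\begin{enumerate}
\item[$(a)$] $\kappa(Z)$ is irreducible;
\item[$(b)$] for every $J$, the intersection $Z\cap\PP_J$ is empty or has codimension $|J|$ in $Z$;
\item[$(c)$] $\mu(Z)\deg\kappa^{nor}(Z)=\int_Z\Phi$.
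\end{enumerate}
In this case $\mu(Z)=1$ in every format other than $2\times2$ matrices.
\end{enumerate}
\end{Theorem}

The visible strata are read off from $Z$ alone. If $n_j-1\le\sum_{i\ne j}(n_i-2)$ whenever $\omega_j=1$, they are $Z$ itself and the components of the sets $Z\cap\PP_J$ of codimension less than $|J|$ in $Z$. In the other formats some of these must be discarded, according to the fibers of a projection of $Z$. Theorem \ref{thm:components} also tells when two strata give the same component.

For products we obtain the following strengthening of \cite[Theorem 1]{SSV}.

\begin{Theorem}\label{thm:product}
Let $Z_i\subset\PP(V_i)$ be irreducible of codimension $\delta_i$, with $\delta=\sum_i\delta_i>0$. Let $Z=\prod_iZ_i$ and $I=\{i\mid Z_i\subset Q_i\}$.
\begin{enumerate}
\item[$(i)$] If $I=\emptyset$, then $\kappa(Z)$ is irreducible, of codimension $\delta$ and degree $d(\nn,\bd,\bw)\prod_i\deg(Z_i)$.
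\item[$(ii)$] If $I\ne\emptyset$, then $\kappa(Z)$ has pure codimension $\delta-|I|+1$ and degree
\[
\sum_{J\supset I}\frac1{\mu_J}\int_{(Z\cap\PP_J)_{\mathrm{red}}}\Phi_J\,.
\]
Here $\mu_J=\deg(Z_j)$ if some $j\notin J$ has $\omega_j=1$, $\delta_j>0$ and $\dim Z_j=\sum_{i\ne j}(n_i-1)-|J|$, and $\mu_J=1$ otherwise.
\end{enumerate}
\end{Theorem}

Our third result concerns diagonals. Let $\bw=(1,\ldots,1)$, and let all the pairs $(V_i,q_i)$ be equal, of dimension $n$. For a partition $\bl=(\lambda_1,\ldots,\lambda_s)$ of $k$, let $\Delta_\bl\subset\PP$ consist of the tuples that are constant on consecutive blocks of sizes $\lambda_1,\ldots,\lambda_s$. Following \cite{SSV}, write $\kappa^{nor}_{n,k,\bl}=\kappa^{nor}(\Delta_\bl)$ and $\kappa^{nor}_{n,k}=\kappa^{nor}_{n,k,(k)}$.

\begin{Theorem}\label{thm:diagonal}
Let $s<k$ and $(n,k)\ne(2,2)$. The degree of $\kappa^{nor}_{n,k,\bl}$ is the coefficient of $\prod_{a=1}^su_a^{n-1}$ in
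\[
\frac{1}{(1+\ell)^{k-s}}\prod_{a=1}^s\frac{(1+\ell-u_a)^{n\lambda_a}}{1+\ell-2u_a}\,,\qquad\ell=\sum_{a=1}^s\lambda_au_a\,.
\]
In particular,
\[
\deg\kappa^{nor}_{n,k}=[u^{n-1}]\,\frac{(1+(k-1)u)^{kn}}{(1+ku)^{k-1}(1+(k-2)u)}\,,\qquad
\deg\kappa^{nor}_{n,2}=\sum_{r=0}^{\lfloor(n-1)/2\rfloor}\binom{2n-2-2r}{n-1}\,.
\]
\end{Theorem}

We use the vector bundle of Friedland and Ottaviani \cite{FO} and the stratification by type from \cite{SSV}. The dual varieties of the $\PP_J$ were brought into the spectral theory of tensors by Sodomaco \cite{Sod,SodPhD}. For isotropic $Y$, the variety $\kappa^\circ(Y)$ is a relative dual variety in the sense of \cite{DGS}, and $\gamma(Y)$ is a relative polar degree.

The main new tool is Theorem \ref{thm:others} in \S\ref{sec:others}. It locates the remaining singular vector $k$-tuples of a general tensor with one prescribed tuple. From it we deduce the degrees of the Kalman strata in \S\ref{sec:degrees}, and we decide which of them are components in \S\ref{sec:components}. In \S\ref{sec:gf} we extend the generating function of \cite[Theorem 2]{SSV} to all $\bd$ and to isotropic factors. Diagonals are treated in \S\ref{sec:diagonal}.

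\section{Kalman varieties of tensors}\label{sec:prelim}

\begin{notation}
We write $S=S^{\bw}V$, $M=\dim\PP(S)$, $N=\dim\PP$ and $|\bw|=\sum_i\omega_i$. The symbol $q_i$ also denotes the bilinear form of $Q_i$. We regard it as the complexification of a positive definite real form. The Frobenius form $q_F$ on $S$ is determined by $q_F(x^\bw,y^\bw)=\prod_iq_i(x_i,y_i)^{\omega_i}$, where $x^\bw=x_1^{\omega_1}\otimes\cdots\otimes x_k^{\omega_k}$. It identifies $S$ with its dual. We embed $\PP$ in $\PP(S)$ by $x\mapsto x^\bw$, and we use the same letter for a point and a representative. For $v\in V_i$ put
\[
x[v]_i\coloneqq x_1^{\omega_1}\otimes\cdots\otimes x_i^{\omega_i-1}v\otimes\cdots\otimes x_k^{\omega_k}\,.
\]
The affine tangent space to $\PP$ at $x$ is $\hT_x=\sum_ix[V_i]_i$, and $\hT_x/\langle x^\bw\rangle=\bigoplus_iV_i/\langle x_i\rangle$.
\end{notation}

\begin{Definition}
The $i$-th \emph{contraction} of $T\in S$ at $x$ is the vector $a_i\in V_i$ such that $q_i(a_i,v)=q_F(T,x[v]_i)$ for all $v$. The point $x$ is a \emph{singular vector $k$-tuple} of $T$, or a \emph{singular tuple} for short, if $a_i\in\langle x_i\rangle$ for all $i$. Equivalently, $T$ belongs to
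\[
K_x\coloneqq W_x^\perp\,,\qquad\text{where}\quad W_x\coloneqq\sum_{i=1}^kx[x_i^\perp]_i\,.
\]
\end{Definition}

This notion is equivariant under the connected group $G=\prod_i\SO(V_i)$. The variety $\PP_J$ is smooth of pure dimension $N-|J|$, and it is disconnected if $n_i=2$ for some $i\in J$. In each of its components, the points of type $J$ form a dense $G$-orbit.

The dimensions in the next lemma are those of \cite[Theorem 13]{SSV}.

\begin{Lemma}\label{lem:W}
Let $x\in\PP$ have type $J$. If $J=\emptyset$, then $W_x=\hT_x\cap(x^\bw)^\perp$, of dimension $N$. If $J\ne\emptyset$, then $W_x$ is the affine tangent space to $\PP_J$ at $x$, of dimension $N-|J|+1$. In particular, $x[V_i]_i\subset W_x$ if and only if $J\ne\emptyset$ and $i\notin J$.
\end{Lemma}

\begin{proof}
For $i\notin J$ we have $V_i=\langle x_i\rangle\oplus x_i^\perp$, which gives the first claim. For $i\in J$, the space $x_i^\perp$ is the affine tangent space to $Q_i$ and contains $x_i$. So if $J\ne\emptyset$, then $W_x$ contains $x^\bw$, and hence it contains $x[V_i]_i$ for all $i\notin J$. The other claims follow.
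\end{proof}

For $x,y\in\PP$, let $D(x,y)$ be the set of factors in which $x$ and $y$ differ, and let $\rho(x,y)=\sum_{i\in D(x,y)}\omega_i$.

\begin{Lemma}\label{lem:tangent}
Let $x\ne y$. The space $\hT_x\cap\hT_y$ is zero if $\rho(x,y)\ge3$. It has basis $\{x[y_i]_i\mid i\in D(x,y)\}$ if $\rho(x,y)=2$. It equals $x[V_i]_i$ if $\rho(x,y)=1$ and $D(x,y)=\{i\}$. In particular, $x^\bw\in\hT_y$ only if $\rho(x,y)=1$.
\end{Lemma}

\begin{proof}
Choose a basis of each $V_i$ containing representatives of $x_i$ and $y_i$. Then $\hT_x$ is spanned by the monomials obtained from $x^\bw$ by changing at most one letter, and likewise for $\hT_y$. The intersection is spanned by the common monomials, which are the ones listed.
\end{proof}

\begin{Remark}\label{rmk:adjacent}
Suppose that $x$ and $y$ are singular tuples of $T$, with $\rho(x,y)=1$ and $D(x,y)=\{i\}$. The $i$-th contractions of $T$ at $x$ and at $y$ coincide. They lie in $\langle x_i\rangle\cap\langle y_i\rangle$, so they vanish. By Lemma \ref{lem:W}, a general $T\in K_x$ admits such a $y$ only if $J(x)\ne\emptyset$ and $i\notin J(x)$.
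\end{Remark}

\begin{Lemma}\label{lem:count}
Let $W\subset S$ be a subspace and let $\Omega\subset\PP$ be constructible. If $\dim W_y-\dim(W_y\cap W)>\dim\Omega$ for all $y\in\Omega$, then a general $T\in W^\perp$ has no singular tuple in $\Omega$.
\end{Lemma}

\begin{proof}
The left-hand side is the codimension of $K_y\cap W^\perp$ in $W^\perp$. So the pairs $(T,y)\in W^\perp\times\Omega$ with $T\in K_y$ form a set of dimension less than $\dim W^\perp$.
\end{proof}

\begin{Definition}
For a closed set $Z\subset\PP$, the \emph{spectral variety} is $\Sigma(Z)=\{(T,x)\in\PP(S)\times Z\mid T\in K_x\}$. For irreducible $Y$, we denote by $\Sigma^\circ(Y)$ the closure of the part of $\Sigma(Y)$ over the points of type $J(Y)$. If $\alpha$ is the projection to $\PP(S)$, then $\kappa(Z)=\alpha(\Sigma(Z))$ and $\kappa^\circ(Y)=\alpha(\Sigma^\circ(Y))$.
\end{Definition}

By Lemma \ref{lem:W}, $\Sigma^\circ(Y)$ is the closure of a projective bundle over an open subset of $Y$. It is irreducible, and
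\begin{equation}\label{eq:dim}
\dim\Sigma^\circ(Y)=M-e(Y)\,.
\end{equation}
All the properties of pairs $(T,x)$ considered below are constructible. Thus a property holds at a general point of $\Sigma^\circ(Y)$ if, for general $x\in Y$, it holds for general $T\in K_x$.

\begin{Definition}\label{def:defective}
A set $J\subset[k]$ is \emph{defective} if $J\ne\emptyset$ and there is an index $j\notin J$ with
\[
\omega_j=1\qquad\text{and}\qquad n_j-1>m\coloneqq\sum_{i\ne j}(n_i-1)-|J|\,.
\]
Whenever a defective set $J$ is under discussion, $j$ and $m$ have this meaning. We then write $x=(x_j,x')$, we let $\pi(x)=x'$ be the projection that forgets the $j$-th factor, and we put $f(E)=\dim E-\dim\pi(E)$ for irreducible $E\subset\PP$.
\end{Definition}

\begin{Remark}\label{rmk:defective}
If $J$ is defective, then $n_j>n_i$ for every $i\notin J\cup\{j\}$, so $j$ is unique. Moreover, $J\cup\{j\}$ is not defective, because this would require $n_i-1>n_j-2$ for such an $i$.
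\end{Remark}

\section{Tensors with a prescribed singular vector \texorpdfstring{$k$}{k}-tuple}\label{sec:others}

We begin with the construction responsible for the defective case. Let $J\ne\emptyset$, let $j\notin J$ satisfy $\omega_j=1$, and let $m$ be given by the formula in Definition \ref{def:defective}. Fix a point $x'\in\prod_{i\ne j}\PP(V_i)$ of type $J$. We identify it with its decomposable tensor, and we set
\[
B_{x'}\coloneqq(V_j\otimes x')^\perp\subset S\,.
\]
By Lemma \ref{lem:W} for the factors $i\ne j$, the space $W_{x'}$ contains $x'$ and has dimension $m+1$. Each $T\in B_{x'}$ defines a linear map
\[
d_T\colon V_j\longrightarrow(W_{x'}/\langle x'\rangle)^*\cong\mathbb{C}^m\,,\qquad v\longmapsto q_F(T,v\otimes\,\cdot\,)\,,
\]
and every linear map arises in this way. Put $\Lambda_T=\PP(\ker d_T)$. We have $W_{(v,x')}=v^\perp\otimes x'+v\otimes W_{x'}$. Hence the singular tuples of $T\in B_{x'}$ lying over $x'$ are the points of $\Lambda_T\times\{x'\}$, and
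\begin{equation}\label{eq:KB}
K_{(x_j,x')}=\{T\in B_{x'}\mid x_j\in\Lambda_T\}\qquad\text{if }x_j\notin Q_j\,.
\end{equation}

\begin{Lemma}\label{lem:B}
Let $J$ be defective and let $T\in B_{x'}$ be general. Then $\Lambda_T$ is a general subspace of codimension $m$ in $\PP(V_j)$, and the set of isotropic singular tuples of $T$ is $\Lambda_T\times\{x'\}$.
\end{Lemma}

\begin{proof}
The first claim is clear. For the second, we must exclude singular tuples $y=(y_j,y')$ with $y'\ne x'$ of a given type $J'\ne\emptyset$ on a given component $X$ of $\PP_{J'}$. Let $c(y)=\dim\big(W_y\cap(V_j\otimes x')\big)$.

We have $\hT_y=V_j\otimes y'+y_j\otimes\hT_{y'}$. Reducing modulo $y_j$ in the factor $V_j$ shows that $\hT_y\cap(V_j\otimes x')\subset\langle y_j\otimes x'\rangle$. So $c(y)\le1$. By Lemma \ref{lem:tangent}, equality forces $\rho(x',y')=1$. Since $\dim W_y=\dim X+1$, Lemma \ref{lem:count} excludes the points with $c(y)=0$. It also excludes those with $c(y)=1$, unless they are dense in $X$.

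Assume that they are dense. Then there is an index $i\ne j$ with $\omega_i=1$ such that all points of $X$ agree with $x'$ outside $\{i,j\}$. We claim that $i\notin J'$. Otherwise the condition $y_j\otimes x'=y[x_i]_i\in W_y$ says that $x_i\perp y_i$, for a general point $y_i\ne x_i$ of a component of $Q_i$. This is impossible for $n_i\ge3$, where $Q_i$ is irreducible and spans $\PP(V_i)$. It is also impossible for $n_i=2$, where $y_i^\perp=\langle y_i\rangle$.

Contracting $T$ with $x_l^{\omega_l}$ for all $l\notin\{i,j\}$ gives a linear map $A\colon V_i\to V_j$, which is general subject to $Ax_i=0$. From $n_j-1>m\ge n_i-2$ we get $n_j\ge n_i$. Thus $\ker A=\langle x_i\rangle$, and $\im A$ is a general subspace of $V_j$, on which $q_j$ is nondegenerate. Suppose that $y\in X$ is a singular tuple of type $J'$ with $y_i\ne x_i$. Then $Ay_i$ is a nonzero multiple of $y_j$, so $y_j\in\im A$. On the other hand $y[V_i]_i\subset W_y$ by Lemma \ref{lem:W}, so $y_j\perp\im A$. This is a contradiction.
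\end{proof}

We shall use projective duality in the following form \cite[Chapter 1]{GKZ}. If $X\subsetneq\PP(S)$ is smooth and irreducible, then $X^\vee$ is a proper irreducible subvariety and $X^{\vee\vee}=X$. Moreover, a hyperplane that is a smooth point of $X^\vee$ is tangent to $X$ exactly along a linear space of dimension $\codim X^\vee-1$.

\begin{Theorem}\label{thm:others}
Fix a point $x\in\PP$ of type $J$ and a closed set $Z\subsetneq\PP$. Let $T\in K_x$ be general.
\begin{enumerate}
\item[$(i)$] If $J=\emptyset$, then $T$ has no isotropic singular tuple.
\item[$(ii)$] If $J\ne\emptyset$ is not defective, then $x$ is the only isotropic singular tuple of $T$.
\item[$(iii)$] If $J$ is defective, then the isotropic singular tuples of $T$ form the set $\Lambda_T\times\{x'\}$, and $\Lambda_T$ is general among the subspaces of codimension $m$ through $x_j$.
\item[$(iv)$] If $|\bw|\ge3$, then $T$ has no non-isotropic singular tuple in $Z\setminus\{x\}$.
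\end{enumerate}
\end{Theorem}

\begin{proof}
By Lemma \ref{lem:W}, a tensor with a singular tuple $y$ of type $J'\ne\emptyset$ is a hyperplane tangent at $y$ to a component $X'$ of $\PP_{J'}$. The finitely many duals $(X')^\vee$ are proper and $G$-invariant.

$(i)$. A real tensor has a real singular tuple, obtained by maximizing it on a product of unit spheres. Such a tuple is non-isotropic, so $G\cdot K_x$ is dense in $S$. Hence $\PP(K_x)$ lies in none of the varieties $(X')^\vee$.

$(ii)$. Let $X$ be the component of $\PP_J$ through $x$. Since $G\cdot\PP(K_x)$ is dense in $X^\vee$, the tensor $T$ is a smooth point of $X^\vee$. So its contact locus with $X$ is a linear space through $x$. Suppose that this locus contains a point $y\ne x$. Then $y$ is a singular tuple of $T$, and $\rho(x,y)=1$ by Lemma \ref{lem:tangent}. By Remark \ref{rmk:adjacent}, $D(x,y)=\{j\}$ with $j\notin J$ and $\omega_j=1$. Then \eqref{eq:KB} shows that a general map $V_j/\langle x_j\rangle\to\mathbb{C}^m$ is not injective. This means that $J$ is defective, contrary to the assumption.

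Thus the contact locus is $\{x\}$ and $X^\vee$ is a hypersurface. For $X'\ne X$, biduality gives $X^\vee\not\subset(X')^\vee$. By $G$-invariance, $T\notin(X')^\vee$.

$(iii)$. The tensors in $B_{x'}$ with an isotropic singular tuple not lying over $x'$ form an $\SO(V_j)$-invariant set. It is not dense, by Lemma \ref{lem:B}. On the other hand $\SO(V_j)\cdot K_x$ is dense in $B_{x'}$, by \eqref{eq:KB}. So a general $T\in K_x$ avoids that set. The claim on $\Lambda_T$ follows from \eqref{eq:KB}.

$(iv)$. Let $y\ne x$ be non-isotropic. Then $J\subset D(x,y)$, so Remark \ref{rmk:adjacent} excludes $\rho(x,y)=1$. Put $c(y)=\dim(W_x\cap W_y)$, and recall that $\dim W_y=N$. Since $\dim Z<N$, Lemma \ref{lem:count} excludes the points of $Z$ with $c(y)=0$. By Lemmas \ref{lem:tangent} and \ref{lem:count}, it remains to prove the following.

\smallskip
\noindent\textbf{Claim:} For $c\ge1$, the non-isotropic points $y$ with $\rho(x,y)=2$ and $c(y)=c$ have codimension at least $c+1$ in $\PP$.
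\smallskip

Fix $D=D(x,y)$. Since $|\bw|\ge3$ we have $D\ne[k]$, and agreeing with $x$ outside $D$ is at least one condition. We need $c$ further conditions on the entries in $D$. Normalize the common entries of $x$ and $y$ to have square norm one.

If $D=\{i\}$ and $\omega_i=2$, then $c=1$ and $x[y_i]_i\perp y^\bw$. This gives the condition $q_i(x_i,y_i)=0$.

Otherwise $D=\{i,l\}$ and $\omega_i=\omega_l=1$. Omitting the common entries, $\hT_x\cap\hT_y$ has basis $u=x_i\otimes y_l$, $v=y_i\otimes x_l$, and
\[
q_F(u,y^\bw)=q_i(x_i,y_i)\,q_l(y_l)\,,\qquad q_F(v,y^\bw)=q_i(y_i)\,q_l(x_l,y_l)\,.
\]
If $c=2$, both numbers vanish, which gives two conditions. For $c=1$ it suffices to show that $W_x\cap W_y=0$ for general $(y_i,y_l)$. Let $au+bv\in W_x\cap W_y$. If $x_i$ is isotropic, then $by_i\in x_i^\perp$, so $b=0$; orthogonality to $y^\bw$ then gives $a=0$. The same works if $x_l$ is isotropic. If neither is, orthogonality to $x^\bw$ and $y^\bw$ is a linear system in $(a,b)$ with determinant
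\[
q_i(x_i)\,q_i(y_i)\,q_l(x_l,y_l)^2-q_l(x_l)\,q_l(y_l)\,q_i(x_i,y_i)^2\,.
\]
This polynomial is nonzero at $y_l=x_l$ and a non-isotropic $y_i\in x_i^\perp$. The Claim follows.
\end{proof}

\section{Degrees of Kalman strata}\label{sec:degrees}

We first find the degree of the map $\alpha_Y\colon\Sigma^\circ(Y)\to\kappa^\circ(Y)$. Write $x^\perp=\prod_i\PP(x_i^\perp)$. For $\nn=(2,2)$ this is a point, and $x\mapsto x^\perp$ is an involution of $\PP$.

\begin{Definition}\label{def:mu}
For an irreducible variety $Y\subsetneq\PP$ we set $\mu(Y)=1$, with two exceptions.
\begin{enumerate}
\item[$(a)$] If $\nn=(2,2)$, $\bw=(1,1)$, and $Y$ is non-isotropic and invariant under $x\mapsto x^\perp$, then $\mu(Y)=2$.
\item[$(b)$] If $J(Y)$ is defective and $f(Y)=m$, then $\mu(Y)$ is the degree in $\PP(V_j)$ of a general fiber of $Y\to\pi(Y)$.
\end{enumerate}
\end{Definition}

Let $Y$ have defective type $J$, and let $C=\pi(Y)$. Consider the closed irreducible set
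\[
B(C)\coloneqq\bigcup_{x'\in C}\PP(B_{x'})\,.
\]
It contains $\kappa^\circ(Y)$ by \eqref{eq:KB}. For every $x'\in C$, each $T\in B_{x'}$ has an isotropic singular tuple over $x'$, since $d_T$ has rank at most $m<n_j$. By Lemma \ref{lem:B}, a general $T\in B(C)$ therefore determines $x'$, and $\dim B(C)=M-n_j+\dim C$. An irreducible variety $E$ with $\pi(E)=C$ has type $J$ or $J\cup\{j\}$, and \eqref{eq:dim} becomes
\begin{equation}\label{eq:dimB}
\dim\Sigma^\circ(E)=\dim B(C)+f(E)-m+
\begin{cases}0&\text{if }J(E)=J,\\1&\text{if }J(E)=J\cup\{j\}.\end{cases}
\end{equation}
If $f(E)\ge m$, a general subspace of codimension $m$ meets a general fiber of $E\to C$ in a point of type $J(E)$. Hence Lemma \ref{lem:B} gives
\begin{equation}\label{eq:Bcontained}
B(C)\subset\kappa^\circ(E)\qquad\text{whenever }\pi(E)=C\text{ and }f(E)\ge m\,.
\end{equation}

\begin{Proposition}\label{prop:mu}
Let $Y\subsetneq\PP$ be irreducible. If $J(Y)$ is defective and $f(Y)>m$, then $\alpha_Y$ has positive-dimensional fibers. In all other cases, $\alpha_Y$ is generically finite of degree $\mu(Y)$.
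\end{Proposition}

\begin{proof}
Let $(T,x)\in\Sigma^\circ(Y)$ be general. We count the singular tuples of $T$ on $Y$.

Suppose first that $Y$ is isotropic. If $J(Y)$ is not defective, apply Theorem \ref{thm:others}$(ii)$. If it is defective, the tuples to be counted are the points of $\Lambda_T\cap Y_{x'}$, where $Y_{x'}\subset\PP(V_j)$ is the fiber over $x'$. If $f(Y)<m$, projection from $x_j$ and Theorem \ref{thm:others}$(iii)$ show that this intersection is $\{x_j\}$. If $f(Y)\ge m$, then $\kappa^\circ(Y)=B(\pi(Y))$ by \eqref{eq:Bcontained}. So $T$ is general in $B(\pi(Y))$, and $\Lambda_T$ is a general subspace of codimension $m$. The statement follows from Lemma \ref{lem:B} and \eqref{eq:dimB}.

Now let $Y$ be non-isotropic. For $|\bw|\ge3$, apply parts $(i)$ and $(iv)$ of Theorem \ref{thm:others}. The case $|\bw|=1$ is trivial. Let $|\bw|=2$. By the spectral theorem and the singular value decomposition, a general real tensor has finitely many complex singular tuples, which are non-isotropic and pairwise orthogonal in every factor. This property then holds on a $G$-invariant dense open subset of $S$, and hence for $T$. The connected group $\prod_i\SO(x_i^\perp)$ preserves $K_x$ and acts transitively on the non-isotropic points of $x^\perp$. If $x^\perp\not\subset Y$, a general element of this group moves all singular tuples of $T$ other than $x$ off $Y$. So $\alpha_Y$ is birational in this case.

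Assume instead that $x^\perp\subset Y$ for general $x\in Y$. Then this holds for all $x\in Y$, since the pairs $(x,y)$ with $x\in Y$ and $y\in x^\perp$ form an irreducible variety. If $k=1$, then $Y$ equals the hyperplane $x^\perp$, so every $x\in Y$ is isotropic, a contradiction. Let $k=2$ and, say, $n_2\ge3$. Given $x\in Y$ and any $z_2\in\PP(V_2)$, choose $y_1\perp x_1$ and $y_2\perp x_2,z_2$. Then $y\in x^\perp\subset Y$ and $(x_1,z_2)\in y^\perp\subset Y$. Thus $Y=Y_1\times\PP(V_2)$, and we get the same contradiction for $Y_1$. What remains is Definition \ref{def:mu}$(a)$, where both singular pairs of $T$ lie on $Y$.
\end{proof}

Next we realize the spaces $K_x$ as fibers of vector bundles. On $\PP$ consider
\[
\cA=\bigoplus_{i=1}^kV_i\otimes\cO(\ell-t_i)\,,\qquad\cR_J=\bigoplus_{i\in J}\cO(\ell-2t_i)\subset\cA\,,\qquad\varepsilon=\cA/\cR_{[k]}\,,
\]
where the inclusion is $(\sigma_i)\mapsto(\sigma_ix_i)$. The Friedland--Ottaviani bundle $\varepsilon$ has rank $N$ and total Chern class $\Phi$.

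The contractions define a map $\mathrm{ev}\colon S\otimes\cO\to\cA$ with kernel $\hT_x^\perp$ at $x$. So its image $\cP$ is a subbundle of rank $N+1$. It satisfies the $k-1$ independent equations $q_1(a_1,x_1)=\cdots=q_k(a_k,x_k)$, and $\cA$ has rank $N+k$. Hence $\cA/\cP\cong\cO(\ell)^{k-1}$ and $c(\cP)=\Phi_\emptyset$. The space $K_x$ is the preimage under $\mathrm{ev}$ of
\begin{equation}\label{eq:sigma}
\cP_x\cap(\cR_{[k]})_x=\{(\sigma_ix_i)_i\mid\sigma_1q_1(x_1)=\cdots=\sigma_kq_k(x_k)\}\,.
\end{equation}

Let $h$ be the hyperplane class of $\PP(S)$. For an irreducible variety $R\subset\PP(S)\times\PP$, put $\deg_hR=\int_Rh^{\dim R}\ge0$.

\begin{Theorem}\label{thm:strata}
For every irreducible $Y\subsetneq\PP$ we have $\deg_h\Sigma^\circ(Y)=\gamma(Y)$. If $J(Y)$ is defective and $f(Y)>m$, then $\gamma(Y)=0$. In all other cases, $\kappa^\circ(Y)$ has codimension $e(Y)$ and degree $\gamma(Y)/\mu(Y)$.
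\end{Theorem}

\begin{proof}
If $J=J(Y)\ne\emptyset$, then $\cR_J$ is a subbundle of $\cP$ over $\PP_J$, and it equals \eqref{eq:sigma} at the points of type $J$. Put $\widetilde Y=Y$ and $\cF=\cP/\cR_J$. Then $c(\cF)=\Phi_J$.

If $J=\emptyset$, put $\widetilde Y=\Gamma_Y$. The twisted tautological bundle $\cO(\ell-\xi)$ is a line subbundle of the pullback of $\cR_{[k]}$. Over a non-isotropic point it is the line \eqref{eq:sigma}. By density it lies in $\cP$ on all of $\Gamma_Y$. Put $\cF=\cP/\cO(\ell-\xi)$. Then $c(\cF)=\Phi_\emptyset/(1+\ell-\xi)$.

In both cases we have an exact sequence of vector bundles $0\to\cK\to S\otimes\cO\to\cF\to0$ on $\widetilde Y$, and $\PP(\cK)\to\Sigma^\circ(Y)$ is birational. The powers of $h$ on $\PP(\cK)$ push forward to the Segre classes of $\cK$ \cite[\S\S3.1--3.2]{Ful}. Therefore
\[
\deg_h\Sigma^\circ(Y)=\int_{\widetilde Y}c(\cK)^{-1}=\int_{\widetilde Y}c(\cF)=\gamma(Y)\,.
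\]
The other assertions follow from \eqref{eq:dim} and Proposition \ref{prop:mu}.
\end{proof}

In many cases the integral over $\Gamma_Y$ reduces to an integral over $Y$.

\begin{Lemma}\label{lem:proper}
Let $Y$ be non-isotropic and let $\emptyset\ne A\subset[k]$. Assume that:
\begin{enumerate}
\item[$(i)$] for each $i\notin A$, the pair $(\cO_Y(2t_i),q_i)$ is isomorphic to $(\cO_Y(2t_a),q_a)$ for some $a\in A$;
\item[$(ii)$] for each $J\subset A$, the set $Y\cap\PP_J$ is empty or has codimension $|J|$ in $Y$.
\end{enumerate}
Then $\gamma(Y)=\int_Y(1+\ell)^{|A|-1}\Phi_A$. For $A=[k]$, this is $\int_Y\Phi$.
\end{Lemma}

\begin{proof}
By $(i)$, $\Gamma_Y$ lies in a diagonally embedded subbundle $P=\PP(\bigoplus_{a\in A}\cO_Y(-2t_a))$. The products $\sigma_aq_a$, for $a\in A$, are sections of $\cO_P(\xi)$. The locus where they all agree is cut out by $|A|-1$ equations. Over the open set where no $q_a$ vanishes, it is the reduced section defining $\Gamma_Y$. Over the points where exactly the $q_a$ with $a\in J$ vanish, with $\emptyset\ne J\subset A$, its fibers have dimension $|J|-1$. By $(ii)$, this part has dimension less than $\dim Y$, so by Krull's theorem it contains no component of the locus. Hence $[\Gamma_Y]=\xi^{|A|-1}\cap[P]$.

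The push-forward of $\xi^{|A|-1+r}$ to $Y$ is the term of degree $r$ in $\prod_{a\in A}(1-2t_a)^{-1}$. Thus
\[
\frac{\xi^{|A|-1}}{1+\ell-\xi}=\sum_{r\ge0}\frac{\xi^{|A|-1+r}}{(1+\ell)^{r+1}}\qquad\text{pushes forward to}\qquad\frac{(1+\ell)^{|A|-1}}{\prod_{a\in A}(1+\ell-2t_a)}\,.
\]
Multiplying by $\Phi_\emptyset$ gives the formula.
\end{proof}

\begin{Example}
Let $Y$ be a non-isotropic curve. On its normalization, the section $\sigma_iq_i$ of $\cO(\xi)$ vanishes at a point $p$ to order $\max_l\mathrm{ord}_p(q_l)$. So
\[
\gamma(Y)=\int_Y\Big(\sum_{i=1}^kn_i\widehat{t_i}-k\ell\Big)+\sum_p\max_l\mathrm{ord}_p(q_l)\,.
\]
In particular, the class of $Y$ does not in general determine the degree of $\kappa^{nor}(Y)$.
\end{Example}

\section{Irreducible components}\label{sec:components}

Throughout this section, $Z\subsetneq\PP$ is irreducible of codimension $\delta$.

\begin{Definition}\label{def:visible}
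A \emph{stratum} of $Z$ is an irreducible component $Y$ of one of the sets $Z\cap\PP_J$; it is then a component of $Z\cap\PP_{J(Y)}$. A stratum $Y$ is \emph{essential} if $Y=Z$ or $\codim_ZY<|J(Y)|$. An essential stratum $Y$ of type $J$ is \emph{visible} in either of the following cases:
\begin{itemize}
\item $J$ is not defective;
\item $J$ is defective, and every irreducible subvariety $E\subset Z$ with $\pi(E)=\pi(Y)$ and $f(E)=m$ is a stratum of type $J$ with $\dim E=\dim Y$.
\end{itemize}
\end{Definition}

\begin{Remark}\label{rmk:visible}
Let $Y$ be essential of defective type $J$. Let $g$ be the dimension of the fiber $Z_{x'}$ of $Z$ over a general point $x'$ of $C=\pi(Y)$. If $g<m$, no variety $E$ as above exists, so $Y$ is visible. If $g>m$, some component of $Z\cap\pi^{-1}(C)$ dominates $C$ with fibers of dimension $g$. Cutting it with general hyperplanes of $\PP(V_j)$ produces a variety $E$ that is not a component of $Z\cap\PP_J$, so $Y$ is not visible. If $g=m$, the varieties $E$ are finitely many components of $Z\cap\pi^{-1}(C)$. Then $Y$ is visible if and only if $f(Y)=m$ and all of them are strata of type $J$. In that case they are all essential.
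\end{Remark}

We first decompose the spectral variety. The use of Krull's theorem comes from \cite[Proposition 19]{SSV}, where $Z=\PP$.

\begin{Proposition}\label{prop:spectral}
The irreducible components of $\Sigma(Z)$ are the varieties $\Sigma^\circ(Y)$, where $Y$ is an essential stratum. Moreover,
\begin{equation}\label{eq:bezout}
\sum_{Y\ \mathrm{essential}}\gamma(Y)\le\int_Z\Phi\,.
\end{equation}
\end{Proposition}

\begin{proof}
A point of $Z$ of type $J$ lies on a stratum of type $J$. So the varieties $\Sigma^\circ(Y)$, for $Y$ a stratum, cover $\Sigma(Z)$. Now $\Sigma(Z)$ is the zero set of a section of the rank $N$ bundle $\varepsilon\otimes\cO(h)$ on the irreducible variety $\PP(S)\times Z$. Hence all its components have dimension at least $M-\delta$. A stratum that is not essential has $e(Y)\ge\delta+1$, so it gives no component.

Let $Y$ be essential of type $J$, and suppose that $\Sigma^\circ(Y)\subsetneq\Sigma^\circ(Y')$ for a stratum $Y'$ of type $J'$. Then $Y\subsetneq Y'$, $J'\subset J$ and $e(Y)>e(Y')$. If $J'=\emptyset$, then $Y'=Z$, and $e(Y)\le\delta=e(Z)$ because $Y$ is essential. If $J'\ne\emptyset$, note that $Y$ is a component of $Y'\cap\PP_J$. So $\codim_{Y'}Y\le|J|-|J'|$, and again $e(Y)\le e(Y')$. Both cases are contradictory, which proves the first statement.

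For \eqref{eq:bezout} we use the standard argument for B\'ezout's inequality. The space $U=H^0(\cA)$ generates $\varepsilon$, and $\mathrm{ev}$ embeds $S$ in $U$. Let $R\subset\PP(U)\times Z$ be the projectivized kernel of $U\otimes\cO_Z\to\varepsilon|_Z$. It is irreducible, and $\deg_hR=\int_Z\Phi$ as in the proof of Theorem \ref{thm:strata}. As a set, $\Sigma(Z)$ is obtained from $R$ by intersecting successively with hyperplanes that define $\PP(S)\subset\PP(U)$. At each step, keep every irreducible piece contained in the hyperplane, and replace every other piece by the components of its hyperplane section. The sum of the numbers $\deg_h$ does not increase. The final list includes all the components of $\Sigma(Z)$, so Theorem \ref{thm:strata} gives \eqref{eq:bezout}.
\end{proof}

\begin{Theorem}\label{thm:components}
Let $Y$ be an essential stratum of $Z$. Then $\kappa^\circ(Y)$ is an irreducible component of $\kappa(Z)$ if and only if $Y$ is visible. Two distinct visible strata $Y,Y'$ give the same component if and only if they have the same defective type, $\pi(Y)=\pi(Y')$ and $f(Y)=f(Y')=m$.
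\end{Theorem}

\begin{proof}
\textbf{Step 1: strata that are not visible.} Suppose that $Y$ is not visible, of defective type $J$. Let $C=\pi(Y)$, and let $E$ violate Definition \ref{def:visible}. By \eqref{eq:Bcontained} we have $\kappa^\circ(Y)\subset B(C)\subset\kappa(Z)$. If $f(Y)<m$, the first inclusion is strict by \eqref{eq:dimB}, and we are done. So assume $f(Y)\ge m$. It suffices to show that $B(C)$ is strictly contained in an irreducible subvariety of $\kappa(Z)$.

This holds if $Z$ contains an irreducible $E'$ of type $J\cup\{j\}$ with $\pi(E')=C$ and $f(E')\ge m$. Indeed, $\kappa^\circ(E')$ contains $B(C)$ by \eqref{eq:Bcontained}, and it has larger dimension by \eqref{eq:dimB}, Remark \ref{rmk:defective} and Proposition \ref{prop:mu}. It also holds if $Z$ contains an irreducible $E''$ of type $J$ with $\pi(E'')=C$ and $f(E'')>m$. In that case, take for $E'$ a component of $E''\cap\PP_{\{j\}}$ that dominates $C$.

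The only case left is that $f(Y)=m$, and $E$ has type $J$ but is not a stratum. Then $E\subsetneq E''$ for a stratum $E''$ of type $J$. If $\pi(E'')=C$, the previous paragraph applies. Otherwise $B(C)=\kappa^\circ(E)\subset\kappa^\circ(E'')$ is a strict inclusion: by Theorem \ref{thm:others}$(iii)$, a general tensor in $\kappa^\circ(E'')$ has no singular tuple over $C$.

\smallskip
\noindent\textbf{Step 2: visible strata.} Suppose that $Y$ is visible and that $\kappa^\circ(Y)\subsetneq\kappa^\circ(Y')$ for an essential stratum $Y'$.

If $|\bw|\le2$ and $Z$ is non-isotropic, every essential stratum other than $Z$ has type $\{1,2\}=[k]$ and codimension one in $Z$. By Theorem \ref{thm:strata}, both $\kappa^\circ(Y)$ and $\kappa^\circ(Y')$ then have codimension $\delta$, a contradiction.

So we may assume that $|\bw|\ge3$ or that $Z$ is isotropic. Let $(T,x)\in\Sigma^\circ(Y)$ be general. By Theorem \ref{thm:others}, the set of singular tuples of $T$ in $Z$ is $\{x\}$ if $J(Y)$ is not defective, and it is $(\Lambda_T\cap Z_{x'})\times\{x'\}$ otherwise. With $g$ as in Remark \ref{rmk:visible}, the latter set is again $\{x\}$ when $g<m$. Whenever the set is $\{x\}$, the condition $T\in\kappa^\circ(Y')$ forces $(T,x)\in\Sigma^\circ(Y')$. Then $\Sigma^\circ(Y)\subset\Sigma^\circ(Y')$, which contradicts Proposition \ref{prop:spectral}.

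By Remark \ref{rmk:visible}, the remaining case is $g=f(Y)=m$. Let $E_1,\ldots,E_r$ be the essential strata found there, so that $\kappa^\circ(E_a)=\kappa^\circ(Y)=B(C)$ for all $a$. For general $T\in B(C)$, the general subspace $\Lambda_T$ meets $Z_{x'}$ only in points of type $J(Y)$ on the $E_a$. So the fiber of $\Sigma(Z)$ over $T$ lies in $\bigcup_a\Sigma^\circ(E_a)$. It follows that $\Sigma^\circ(E_a)\cap\Sigma^\circ(Y')$ dominates $B(C)$ for some $a$. Since $\dim\Sigma^\circ(E_a)=\dim B(C)$, we get $\Sigma^\circ(E_a)\subset\Sigma^\circ(Y')$. Proposition \ref{prop:spectral} gives $Y'=E_a$, and then $\kappa^\circ(Y')=\kappa^\circ(Y)$, a contradiction.

\smallskip
\noindent\textbf{Step 3: coincidences.} The stated conditions imply $\kappa^\circ(Y)=B(\pi(Y))=\kappa^\circ(Y')$. Conversely, let $Y\ne Y'$ be visible with $\kappa^\circ(Y)=\kappa^\circ(Y')$. A general $T$ in this variety comes from general points $(T,x)\in\Sigma^\circ(Y)$ and $(T,y)\in\Sigma^\circ(Y')$, with $x\ne y$. At most one stratum is non-isotropic, so Theorem \ref{thm:others}$(i)$ shows that both $x$ and $y$ are isotropic. Both types are defective by part $(ii)$ of that theorem. By part $(iii)$ and Remark \ref{rmk:defective}, the types are equal and $\pi(x)=\pi(y)$. Hence $\pi(Y)=\pi(Y')$. Finally, $\Lambda_T\cap Z_{x'}$ has at least two points, so $g\ge m$. Remark \ref{rmk:visible} gives $f(Y)=f(Y')=m$.
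\end{proof}

\noindent The first two theorems of the introduction now follow.

\begin{proof}[Proof of Theorem \ref{thm:main}]
$(i)$. The map $\Sigma(Z)\to Z$ is proper and surjective with connected fibers, so $\kappa(Z)$ is connected. The minimum in the statement is the minimum of $e(Y)$ over all strata. By \eqref{eq:dim} it is a lower bound for $\codim\kappa(Z)$. Let $Y$ attain it. By Theorem \ref{thm:strata}, $\kappa^\circ(Y)$ has codimension $e(Y)$, unless $J(Y)$ is defective and $f(Y)>m$. In that case, take a component $E$ of $Y\cap\PP_{\{j\}}$ dominating $\pi(Y)$. It has the non-defective type $J(Y)\cup\{j\}$, so $\kappa^\circ(E)\subset\kappa(Z)$ has codimension $e(E)=e(Y)$.

$(ii)$ and $(iii)$. Combine Proposition \ref{prop:spectral} with Theorems \ref{thm:strata} and \ref{thm:components}. Note that a visible stratum of defective type has $f(Y)\le m$.

$(iv)$. Condition $(b)$ says that $Z$ is the only essential stratum. It implies $(a)$ by Proposition \ref{prop:spectral}, and it implies $(c)$ by Theorem \ref{thm:strata} and Lemma \ref{lem:proper}. Suppose that it fails, and let $Y\ne Z$ be essential. By $(i)$ applied to $Y$, we have $\codim\kappa(Y)\le e(Y)\le\delta$. Every tensor in $\kappa(Y)$ has an isotropic singular tuple. On the other hand, $\kappa^\circ(Z)$ is a component of codimension $\delta$ whose general point has none. Thus $\kappa(Y)\not\subset\kappa^\circ(Z)$, and $(a)$ fails. A second component contributes a positive term to \eqref{eq:bezout}, so $\gamma(Z)<\int_Z\Phi$ and $(c)$ fails too.
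\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
$(i)$. The product $Z$ satisfies condition $(b)$ of Theorem \ref{thm:main}$(iv)$. If $\nn=(2,2)$, one factor of $Z$ is a non-isotropic point, so $Z$ is not invariant under $x\mapsto x^\perp$. Hence $\mu(Z)=1$ in every format.

$(ii)$. The strata of type $J\supset I$ are the products $Y=\prod_iY_i$, where $Y_i$ is a component of $Z_i\cap Q_i$ for $i\in J\setminus I$, and $Y_i=Z_i$ otherwise. They are all essential, with $e(Y)=\delta-|I|+1$. If $J$ is defective, then $Z\cap\pi^{-1}(\pi(Y))=Y$ and $f(Y)=\dim Z_j$. So $Y$ is visible exactly when $\dim Z_j\le m$, and otherwise $\gamma(Y)=0$. Distinct strata of one defective type have distinct projections, so distinct visible strata give distinct components. Since $\mu(Y)=\mu_J$, the formula follows from Theorem \ref{thm:main}$(ii)$.
\end{proof}

\begin{Example}
Let $\bw=(1,1)$ and $Z=\PP(V_1)\times Q_2$. For $\nn=(2,3)$, the set $\{2\}$ is not defective. We find three hypersurfaces: one of degree $4$ from $Z$, and two of degree $2$ from the two components of $Q_1\times Q_2$. For $\nn=(3,3)$, the set $\{2\}$ is defective with $m=1<f(Z)$. So $Z$ is not visible, and $\kappa(Z)=\kappa(Q_1\times Q_2)$ is irreducible of degree $12$. This accounts for the decompositions observed in \cite[Example 21]{SSV}.
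\end{Example}

\begin{Example}
Let $\bw=(1,1)$, $\nn=(3,4)$ and $Z=Q_1\times Z_2$, where $Z_2$ is an irreducible curve of degree $z$ transversal to $Q_2$. The set $\{1\}$ is defective with $m=1=f(Z)$. Here $\gamma(Z)=8z$ and $\mu(Z)=z$, so $Z$ contributes the component $B(Q_1)$, of degree $8$. Each of the $2z$ points of $Z_2\cap Q_2$ contributes a component of degree $6$. Thus $\kappa(Z)$ has codimension $3$ and degree $8+12z$, which is not proportional to $z$.
\end{Example}

\section{Generating functions}\label{sec:gf}

For $r\ge0$ and $n_i>\delta_i\ge0$, let $d_r(\nn,\bd,\bw)$ be the coefficient of $\prod_it_i^{n_i-\delta_i-1}$ in $\Phi/(1+\ell)^r$. In particular $d_0=d$. In Theorem \ref{thm:product}$(ii)$, suppose that $Z_i\cap Q_i$ is generically reduced for all $i\notin I$ and that all $\mu_J$ equal one. Then
\[
\deg\kappa(Z)=d_{|I|-1}(\nn,\bd,\bw)\prod_{i=1}^k\deg(Z_i)\,,\qquad\text{because}\qquad\sum_{J\supset I}\Phi_J\prod_{i\in J\setminus I}2t_i=\frac{\Phi}{(1+\ell)^{|I|-1}}\,.
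\]
These numbers have a rational generating function. For $r=0$ and $w_2=\cdots=w_k=0$, the next statement is \cite[Theorem 2]{SSV}.

\begin{Proposition}
Let $P=\prod_i(1+z_i)$ and $H=P\cdot\big(1-\sum_i\frac{\omega_iz_i}{1+z_i}\big)$. Then
\[
\sum_{n_i>\delta_i\ge0}d_r(\nn,\bd,\bw)\,\mathbf{z}^{\nn}\mathbf{w}^{\bd}=\frac{H^{k+r-1}}{P^r}\prod_{i=1}^k\frac{z_i}{(1-z_i)\big(H-w_iz_i\prod_{l\ne i}(1+z_l)\big)}\,.
\]
\end{Proposition}

\begin{proof}
Put $\varphi_i=1+\widehat{t_i}$. The Lagrange--Good formula \cite{Good} states that, for a power series $F(\mathbf t)$,
\[
\sum_{\mathbf a\in\mathbb{N}^k}\mathbf z^{\mathbf a}\,[\mathbf t^{\mathbf a}]\,F\prod_i\varphi_i^{a_i}=\frac{F(\tau)}{\det\big(\mathrm{Id}-(z_i\,\partial_l\varphi_i(\tau))_{i,l}\big)}\,,\qquad\text{where }\tau_i=z_i\varphi_i(\tau)\,.
\]
Write $n_i=a_i+\delta_i+1$ and sum over $\bd$. Our series becomes the left-hand side for
\[
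F=(1+\ell)^{-r}\prod_{i=1}^k\frac{z_i\varphi_i}{(\varphi_i-t_i)(1-w_iz_i\varphi_i)}\,.
\]
The matrix in the denominator is $\mathrm{diag}(1+z_i)-(z_i\omega_l)_{i,l}$, with determinant $H$. At $\mathbf t=\tau$ we have $\varphi_i-t_i=(1-z_i)\varphi_i$, $\varphi_i=(1+\ell)/(1+z_i)$ and $1+\ell=P/H$. Substituting these values gives the formula.
\end{proof}

\section{Kalman varieties of diagonals}\label{sec:diagonal}

We keep the setting of Theorem \ref{thm:diagonal}. For $s<k$, the diagonal $\Delta_\bl$ violates condition $(b)$ of Theorem \ref{thm:main}$(iv)$, since two equal entries become isotropic together. So $\kappa(\Delta_\bl)$ is always reducible, and $\int_{\Delta_\bl}\Phi$ exceeds the degree of $\kappa^{nor}_{n,k,\bl}$.

\begin{proof}[Proof of Theorem \ref{thm:diagonal}]
Identify $\Delta_\bl$ with a product of $s$ projective spaces of dimension $n-1$. Then $t_i$ restricts to the hyperplane class $u_a$ of the block containing $i$. Let $A$ consist of one index from each block. The hypotheses of Lemma \ref{lem:proper} hold, and $(1+\ell)^{s-1}\Phi_A$ restricts to the series in the statement. We have $\Delta_\bl\ne\PP$ and $\mu(\Delta_\bl)=1$, so Theorem \ref{thm:strata} gives the first formula. The second is the case $s=1$.

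For $k=2$, the substitution $u=v/(1-v)$ in the residue at the origin gives
\[
[u^{n-1}]\,\frac{(1+u)^{2n}}{1+2u}=[v^{n-1}]\,\frac{1}{(1-v)^n(1-v^2)}=\sum_{r=0}^{\lfloor(n-1)/2\rfloor}\binom{2n-2-2r}{n-1}\,.\qedhere
\]
\end{proof}

\begin{Example}
For $k=2$ and $n=3,\ldots,7$, the degrees are $7,24,86,314,1163$. The first four agree with \cite[Table 1]{SSV}. For $n=k=2$ the coefficient is $2$ and $\mu=2$, as expected for the hyperplane of symmetric matrices. We also obtain $\deg\kappa^{nor}_{2,3}=5$ and $\deg\kappa^{nor}_{2,3,(2,1)}=8$, the values reported in \cite[Examples 42 and 45]{SSV}.
\end{Example}

\begin{Example}
Let $n\ge3$ and $k\ge2$. The strata of the small diagonal $\Delta_{(k)}$ are the diagonal itself and its isotropic quadric, which has type $[k]$. Both are visible. So $\kappa(\Delta_{(k)})$ has exactly two components. One is $\kappa^{nor}_{n,k}$. The other has codimension $(k-1)(n-2)+1$ and degree
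\[
2\,[u^{n-2}]\,\frac{(1+(k-1)u)^{kn}}{(1+ku)^{k-1}(1+(k-2)u)^k}\,.
\]
For $k\ge3$, it has larger dimension than $\kappa^{nor}_{n,k}$. For $(n,k)=(3,2)$, both components have codimension $2$. Their degrees $7$ and $8$ add up to the value $15$ found in \cite[Example 41]{SSV}.
\end{Example}

\end{document}
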